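\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}

\title[The theta operator at arbitrary level]{On the optimal weight of the theta operator modulo prime powers at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge5$ be a prime. For all $N\ge5$, $k\ge2$ and $m\ge1$ we determine the least positive $\delta$ such that $\theta=q\,d/dq$ maps modular forms modulo $p^m$ of weight $k$ on $\Gamma_1(N)$ to forms of weight $k+\delta$. If $p^r$ exactly divides $N$ and $1\le r<m$, then $\delta=2+p^{m-r}$, unless $p^m\mid kN$, in which case $\delta=2$. If $r>m$, then $\theta$ raises the weight by only $1$. If $r=m$, then $\delta$ is $1$ or $2$ according as certain forms of weight one modulo $p$ do or do not all lift modulo $p^2$.

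At levels prime to $p$ we also find the exact weight of $\theta f$ modulo $p^m$ for every form $f$ whose weight goes up by more than $2$. This removes the hypotheses on $k$ and $f$ from a theorem of Chen and Kiming.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p\ge5$ is a prime and $m$ is a natural number. The level $N$ is arbitrary, and we write $N=N_0p^r$ with $p\nmid N_0$.

Let $M_k(N,\Z)$ be the lattice of modular forms of weight $k$ on $\Gamma_1(N)$ whose $q$-expansion at $\infty$ has integer coefficients, and put $M_k(N,R)=M_k(N,\Z)\otimes R$. We view this as a submodule of $R[[q]]$, so that forms of different weights can be compared. For a nonzero series $g$ modulo $p^m$, the weight $w_{p^m}(g)$ is the least $k$ with $g\in M_k(N,\Z/p^m\Z)$. We write $E_k$ for the Eisenstein series of level $1$ with constant term $1$, we put $A:=E_{p-1}\equiv1\pmod p$, and $\varphi$ denotes Euler's function.

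The operator $\theta=q\frac{d}{dq}$ does not preserve modularity, but for $f\in M_k(N,\Z_p)$ one has
\begin{equation}\label{serre}
\partial f:=\theta f-\tfrac{k}{12}E_2f\in M_{k+2}(N,\Z_p).
\end{equation}
As $E_2$ is a $p$-adic modular form, $\theta$ acts on forms modulo $p^m$ at some cost in the weight. We measure this cost by the least positive integer $\delta=\delta(N,k,p^m)$ such that
$$
\theta M_k(N,\Z/p^m\Z)\subseteq M_{k+\delta}(N,\Z/p^m\Z).
$$

For $m=1$ and $p\nmid N$ the theory is due to Serre, Swinnerton-Dyer and Katz, cf.\ \cite{katz_modp}. Chen and Kiming \cite[Theorem 1]{ck} proved that $\delta\le2+2\varphi(p^m)$. They also proved that $w_{p^m}(\theta f)=k+2+2\varphi(p^m)$ under the four hypotheses
$$
m\ge2,\qquad p\nmid N,\qquad p\nmid k,\qquad w_p(f)=k.
$$
For $p\mid N$ they observe that their upper bound persists, and that $\delta\le2$ if $p^m\mid N$. Later work has dealt with the iterates of $\theta$. Kim and Lee \cite{kl} treat certain positions in the theta cycle, and Ahlgren, Raum and Richter \cite{arr} determine a large part of the cycle modulo $p^2$ in level $1$ and weight $k<p$, using a formula for $E_2$ modulo $p^2$ from \cite{ahrr}.

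Here we return to $\theta$ itself and dispense with the four hypotheses. One case of the answer involves forms of weight one. Put $\Lambda=\Z_p[\zeta_{3N_0}]$. For a $\Lambda$-algebra $R$, let $\cM_1(N_0,p^j;R)$ be the module of Katz modular forms of weight $1$ over $R$ for elliptic curves with a $\Gamma_1(N_0)$-structure and a point \emph{killed} by $p^j$; the precise definition is \eqref{wt1} below. For $j=0$ these are the usual Katz forms on $\Gamma_1(N_0)$.

\begin{thm}\label{main}
Let $N=N_0p^r\ge5$ and $k\ge2$, and put $\delta=\delta(N,k,p^m)$.
\smallskip

\noindent (i) If $r=0$, then
$$
\delta=\begin{cases}
2&\text{if $p^m\mid k$,}\\
2+2\varphi(p^m)&\text{if $p\nmid k$ and $m\ge2$,}\\
2+\varphi(p^m)&\text{otherwise.}
\end{cases}
$$

\noindent (ii) If $1\le r<m$, then $\delta=2$ if $p^{m-r}\mid k$, and $\delta=2+p^{m-r}$ otherwise.
\smallskip

\noindent (iii) If $r>m$, then $\delta=1$.
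\smallskip

\noindent (iv) If $r=m$, then $\delta=1$ if the reduction map
$$
\cM_1(N_0,p^{m-1};\Lambda/p^2)\longrightarrow\cM_1(N_0,p^{m-1};\Lambda/p)
$$
is surjective, and $\delta=2$ otherwise.
\end{thm}

Thus the shift $2$ suggested by \eqref{serre} is not optimal when the level is sufficiently divisible by $p$. The simplest instance can be seen by hand: $M_k(5,\F_5)$ consists of the polynomials in $E_2$ of degree at most $k$, and $12\,\theta E_2\equiv E_2^2-1\pmod5$.

For $m=1$ the condition in (iv) says that all Katz forms of weight $1$ on $\Gamma_1(N_0)$ over $\F_p$ lift to $\Z/p^2\Z$. For a given $N_0$ this holds for all but finitely many $p$. By duality it also holds when there are no cusp forms of weight $1$ modulo $p$, and hence for $N_0\le22$, cf.\ \cite[\S1]{buzzard}. On the other hand, Buzzard \cite{buzzard} found a cusp form of weight $1$ and level $82$ modulo $199$ that does not lift to characteristic $0$. Such forms are the natural candidates for $\delta=2$ in (iv), but we have not verified an instance of failure modulo $p^2$.

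At levels prime to $p$ we can treat each form individually. Consider the curve $y^2=x^3+a_4x+a_6$ with $a_4=-E_4/48$ and $a_6=E_6/864$, and expand in the parameter $z=-x/y$:
\begin{equation}\label{expand}
\frac{dx}{2y}=\sum_{i\ge1}c_iz^{i-1}dz,\qquad x\frac{dx}{2y}=\sum_{i\ge-1}c_i'z^{i-1}dz .
\end{equation}
Then $H_j:=c_{p^j}$ is a $p$-integral form of level $1$ and weight $p^j-1$. We define sheaves of ideals on the modular curve over $\Z_p$ by
$$
\cI_j:=(H_j,\;pH_{j-1})\quad\text{for $j\ge1$},\qquad \cI_j:=(1)\quad\text{for $j\le0$},
$$
and we write $f\in\cI_j$ if the form $f$ lies locally in this ideal. This is a condition only at the supersingular points.

\begin{thm}\label{forms}
Let $p\nmid N$, $k\ge1$ and $s=m-v_p(k)$. Let $f\in M_k(N,\Z_p)$, and suppose that $\theta f$ is exactly divisible by $p^e$ with $e<m$.
\smallskip

\noindent (i) We have $w_{p^m}(\theta f)\le k+2$ if and only if $f\in\cI_s$. Otherwise
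$$
w_{p^m}(\theta f)=k+2+\varphi(p^{m-e})\left\lceil\frac{\nu}{p^{m-e-1}}\right\rceil,
$$
where $\nu$ is the least positive integer with $A^\nu f\in\cI_s$.
\smallskip

\noindent (ii) Let $e=0$. Then $w_{p^m}(\theta f)=k+2+2\varphi(p^m)$ if and only if $p\nmid k$ and the order of $f$ mod $p$ at some supersingular point is less than $2(p^{m-1}-1)/(p-1)$. For all other $f\notin\cI_s$ we have $w_{p^m}(\theta f)=k+2+\varphi(p^m)$.
\end{thm}

Orders are normalized so that $A$ has simple zeros. The optimality statement of \cite{ck} is the case of (ii) in which the order is $0$. When $f\in\cI_s$ we do not determine how far the weight drops below $k+2$. As in \cite{ck}, the primes $2$ and $3$ are not treated.

Theorem \ref{forms} rests on the fact that $\cI_j$ is exactly the ideal of denominators of $E_2$ modulo $p^j$. To prove this we use the $p$-adic Weierstrass zeta function, cf.\ Mazur and Tate \cite{mt}, and its Artin--Schreier equation modulo $p$, cf.\ Voloch \cite{voloch}. For $p\mid N$, the upper bound in Theorem \ref{main} (ii) uses the expansion of $E_2$ found in \cite{ck}. For the rest we view the modular curve as a divisor on the universal elliptic curve. Modulo $p^r$ the operator $\theta$ then becomes differentiation \emph{along the fibres}, which has weight $1$. The use of intersection numbers to control denominators on the special fibre goes back to Deligne and Rapoport \cite[VII.3]{dr}.

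On Galois representations $\theta$ is the twist by the cyclotomic character. In terms of eigenvalues, we get the following bound for the weight of this twist, to be compared with \cite[Corollary 1]{ck}.

\begin{cor}
Let $N,k,\delta$ be as in Theorem \ref{main}. Suppose that $f\in M_k(N,\Z/p^m\Z)$ has $q$-coefficient $1$ and that $T_\ell f=b_\ell f$ for all primes $\ell\nmid Np$. Then $M_{k+\delta}(N,\Z/p^m\Z)$ contains a form with $q$-coefficient $1$ and eigenvalues $\ell b_\ell$.
\end{cor}

\begin{proof}
The operators $\ell^k\langle\ell\rangle$ in the various weights are restrictions of a single automorphism $[\ell]$ of Katz's ring of $p$-adic modular functions \cite[I.3]{gouvea}, and $[\ell]E_2=\ell^2E_2$. By \eqref{serre} we get $[\ell]\theta f=\ell^2\theta[\ell]f$. The formula for $T_\ell$ on $q$-expansions now gives $T_\ell\theta f=\ell\,\theta T_\ell f$, so we can take $\theta f$.
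\end{proof}

\section{The theta operator at arbitrary level}

To have a fine moduli scheme we add an auxiliary level. Put $\Gamma=\Gamma_1(N_0)\cap\Gamma(3)$ and $G=\Gamma_1(N_0)/\Gamma\subseteq\SL_2(\F_3)$. The order of $G$ is prime to $p$, so taking $G$-invariants is exact. Since $\Lambda$ is finite and free over $\Z_p$, membership in a space $M_k(N,\Z/p^m\Z)$ can be tested over $\Lambda$. Let $\F=\Lambda/p$.

Let $X$ be the smooth proper modular curve for $\Gamma$ over $\Lambda$, with geometrically connected fibres. Let $Y$ be the complement of the cusps and $E\to Y$ the universal elliptic curve. The Hodge bundle $\omega$ is generated by its global sections, being the pull-back of a bundle of degree $1$ on $X(3)\cong\mathbb P^1$. The Kodaira--Spencer isomorphism $\omega^2\cong\Omega^1_X(\mathrm{cusps})$ gives $H^1(X,\omega^i)=0$ for $i\ge2$. We shall use two standard facts.

\begin{enumerate}
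\item[(H)] Modulo $p$, the zeros of $A$ are the supersingular points and they are simple. We have $E_{p+1}\equiv E_2\pmod p$, and $E_{p+1}$ vanishes at no supersingular point \cite{katz_modp}.
\item[(W)] Let $g\in M_\kappa(N,\Z_p)$ and $g'\in M_{\kappa'}(N,\Z_p)$ be congruent modulo $p^m$ and nonzero modulo $p$. Then $\kappa\equiv\kappa'$ modulo $\varphi(p^m)$ if $r=0$, and modulo $p^{m-r}$ if $1\le r\le m$.
\end{enumerate}

For (W), recall that Katz's ring contains both forms and satisfies the $q$-expansion principle modulo $p^m$, and that an element $\alpha\in\Z_p^\times$ with $\alpha\equiv1\pmod{p^r}$ acts on $M_\kappa(N,\Z_p)$ by $\alpha^\kappa$; see \cite[I.3]{gouvea} or \cite[\S1]{hida}.

\subsection{Eisenstein series}

Let $S_k=H^0(X,\omega^k)$. For $j\ge0$ put $h_j=(p^j-1)/(p-1)$. Put $d_0=0$ and, for $j\ge1$,
$$
d_j:=h_j+h_{j-1}=p^{j-1}+2h_{j-1}\le2p^{j-1}.
$$

\begin{prop}\label{denom}
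Let $j\ge1$, $k\ge0$ and $f\in S_k$.
\smallskip

\noindent (a) The series $fE_2$ is congruent modulo $p^j$ to an element of $S_{k+2}$ if and only if $f\in\cI_j$. If $f$ is on $\Gamma_1(N_0)$, that element can be chosen on $\Gamma_1(N_0)$.
\smallskip

\noindent (b) We have $A^{d_{j-1}}f\in\cI_j$ if and only if $f$ mod $p$ has order at least $d_j-d_{j-1}$ at every supersingular point. In particular $A^{d_j}\in\cI_j$.
\end{prop}

At levels divisible by $p$ we need the following instead. Here $V$ is the substitution $q\mapsto q^p$.

\begin{prop}\label{levelp}
Let $r,\mu\ge1$. There is $\varepsilon\in M_1(p^r,\Z_p)$ with $\varepsilon\equiv1\pmod{p^r}$, and the reduction of $E_2|V^r$ modulo $p^\mu$ lies in $M_{2+p^\mu}(p^r,\Z/p^\mu\Z)$.
\end{prop}

We prepare the proofs with a lemma. In the notation of \eqref{expand}, put $K_j:=12c'_{p^j}$. This is a $p$-integral form of level $1$ and weight $p^j+1$.

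\begin{lem}\label{HK}
We have $H_j\equiv A^{h_j}\pmod p$ and $H_jE_2\equiv K_j\pmod{p^j}$. For $j\ge1$ the form
$$
\Delta_j:=p^{1-j}(H_jK_{j-1}-H_{j-1}K_j)
$$
of weight $p^{j-1}(p+1)$ is $p$-integral and vanishes at no supersingular point.
\end{lem}

\begin{proof}
We compute on the Tate curve, with coordinate $u$ and $\nabla=u\frac{\partial}{\partial u}$. Put
\begin{equation}\label{zeta}
Z(u)=\frac{1+u}{2(1-u)}+\sum_{i\ge1}\left(\frac{q^iu}{1-q^iu}-\frac{q^iu^{-1}}{1-q^iu^{-1}}\right).
\end{equation}
Then $x=\nabla Z+E_2/12$, $2y=\nabla x$ and $dx/2y=du/u$. Both $u-1$ and $z$ are parameters of the formal group over $\Z_p[[q]]$, so $Z=\sum_{i\ge-1}\xi_iz^i$ with $\xi_i\in\Z_p[[q]]$. Comparing coefficients in $dZ=(x-E_2/12)\,dx/2y$, we find
$$
K_j-H_jE_2=12\,p^j\xi_{p^j}.
$$
The Cartier operator fixes $du/u$, so $c_{pi}\equiv c_i^p\pmod p$. Hence $H_j$ has $q$-expansion $1$ modulo $p$, and so $H_j\equiv A^{h_j}$. It follows that
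$$
\Delta_j=12(H_j\xi_{p^{j-1}}-pH_{j-1}\xi_{p^j})\equiv12\,\xi_{p^{j-1}}\pmod p .
$$

Expanding each term of \eqref{zeta} as a geometric series shows that
$$
Z-Z^p\equiv\nabla^{p-1}Z=\nabla^{p-2}x\pmod p .
$$
The right hand side is a polynomial in $x,y,a_4,a_6$, homogeneous of weight $p$. Its coefficient of $z^{p^j}$ is therefore a modular form $g_j$ of weight $p^j+p$, and $\xi_{p^j}\equiv\xi_{p^{j-1}}^p+g_j$ for $j\ge1$. So we have a congruence
$$
\Delta_{j+1}\equiv\Delta_j^p+12A^{ph_j}g_j\pmod p
$$
between forms of the same weight. As $K_0=0$, we have $\Delta_1=-K_1\equiv-E_{p+1}$. The last claim now follows from (H) by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{denom}]
Suppose that $f_0\in S_\kappa$ and $g\in S_{\kappa+2}$ satisfy $f_0E_2\equiv g\pmod{p^{j-1}}$. By Lemma \ref{HK} and the $q$-expansion principle, the forms
$$
\alpha=p^{1-j}(f_0K_{j-1}-gH_{j-1}),\qquad\beta=p^{1-j}(f_0K_j-gH_j)
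$$
are integral. They satisfy
\begin{equation}\label{det}
f_0\Delta_j=\alpha H_j-\beta H_{j-1},\qquad f_0E_2\equiv g+p^{j-1}\beta/H_j\pmod{p^j}.
\end{equation}

\noindent{\it (a)} If $fE_2\equiv g\pmod{p^j}$, take $f_0=f$. Then $p\mid\beta$, so $f\Delta_j\in\cI_j$. At each closed point of $X$ either $H_j$ or $\Delta_j$ is invertible. Hence $f\in\cI_j$.

Conversely, let $f=aH_j+pbH_{j-1}$ locally. The local sections $g=aK_j+pbK_{j-1}$ satisfy $H_jg=fK_j+p^jb\Delta_j$. Since $H_j$ is not a zero divisor modulo $p^j$, they glue modulo $p^j$. The result lifts to some $g\in S_{k+2}$ because $H^1(X,\omega^{k+2})=0$. The congruence $H_jg\equiv fK_j\pmod{p^j}$ is equivalent to $g\equiv fE_2\pmod{p^j}$. If $f$ is $G$-invariant, it is preserved when we average $g$ over $G$.
\smallskip

\noindent{\it (b)} We use induction on $j$. By (a) and the inductive hypothesis we may take $f_0=A^{d_{j-1}}$ in \eqref{det}; for $j=1$ no hypothesis is needed. At a supersingular point and modulo $p$, the form $f_0\Delta_j$ has order $d_{j-1}$, while $\alpha H_j$ has order at least $h_j>d_{j-1}$. So $\beta$ has order $d_{j-1}-h_{j-1}$, and $\beta/H_j$ has a pole of exact order $d_j-d_{j-1}$. It has no poles at other points.

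By (a) and \eqref{det}, we have $f_0f\in\cI_j$ if and only if $f\beta/H_j$ is congruent modulo $p$ to a form of its own weight. That weight is at least $2$, so this just means that $f\beta/H_j$ has no poles modulo $p$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{levelp}]
Hecke's Eisenstein series
$$
\frac12-\frac1{p^r}+\sum_{\substack{i,d\ge1\\ d\equiv1\ (p^r)}}q^{id}-\sum_{\substack{i,d\ge1\\ d\equiv-1\ (p^r)}}q^{id}
$$
has weight $1$ on $\Gamma_1(p^r)$, cf.\ \cite[\S4.8]{ds}. Dividing by the constant term gives $\varepsilon$. If $\chi$ is the Teichm\"uller character, we also have the Eisenstein series
$$
\varepsilon'=12B_{1,\chi}-24\sum_{i,d\ge1}\chi(d)q^{id}\in M_1(p,\Z_p).
$$
Since $B_{1,\chi}\equiv B_2/2\pmod p$ by \cite[Corollary 5.15]{washington}, we have $\varepsilon'\equiv E_2\pmod p$.

By \cite[Proposition 1]{ck}, multiplied by $-24$, there are $p$-integral forms $f_j$ of level $1$ and weight $2+p^\mu-p^{\mu-j-1}$ such that
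$$
E_2\equiv\sum_{j=0}^{\mu-2}p^jf_j+p^{\mu-1}E_{p+1}^{p^{\mu-1}}\pmod{p^\mu}.
$$
Apply $V^r$, and recall that $V$ is the $p$-th power map modulo $p$. We obtain
$$
E_2|V^r\equiv\sum_{j=0}^{\mu-2}p^j\varepsilon^{p^{\mu-j-1}}(f_j|V^r)+p^{\mu-1}\varepsilon^2(\varepsilon'|V^{r-1})^{p^\mu}\pmod{p^\mu}.
$$
Every summand has weight $2+p^\mu$ on $\Gamma_1(p^r)$.
\end{proof}

\subsection{Differentiation along the fibres}

In this subsection $r\ge1$ and $n=p^r$. Let $W\to X$ be the Weierstrass model $y^2=x^3+a_4x+a_6$ of $E$. Let $\cE$ be the normalization of $W$ in the extension of function fields given by $[n]:E\to E$. It is finite over $W$ and equals $E$ over $Y$.

For $0\le j\le r$, let $C_j\subset\cE$ be the closure of $E[p^j]$, and let $D_j$ be the closure of the locus of points of exact order $p^j$ in characteristic $0$. These schemes are finite over $X$ and flat over $\Lambda$, and $C_j=D_0+\dots+D_j$. The forms of weight one in Theorem \ref{main} are
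\begin{equation}\label{wt1}
\cM_1(N_0,p^j;R):=H^0(C_j\otimes R,\omega)^G .
\end{equation}

Let $\nabla$ be the exterior derivative of $\cE$ relative to $X$. It takes rational sections of $\omega^k$ to rational sections of $\omega^{k+1}$, and on the Tate curve it is $u\frac{\partial}{\partial u}$. We shall also use the rational sections
$$
z_j=z\circ[p^j]\ \text{ of }\omega^{-1},\qquad\eta_j=\frac{3x^2+a_4}{2y}\circ[p^j]\ \text{ of }\omega .
$$
All of these constructions are $G$-equivariant. We abbreviate
$$
D=D_r,\qquad C=C_{r-1},\qquad B=2C,\qquad L=\omega(C),
$$
and we write $B_\F$ for $B\otimes\F$, and similarly for other schemes. Lemma \ref{local} will show that $1/z_{r-1}$ trivializes $L$ near $C$, and that $D\cap B=B_\F$.

The family $(\C^\times/q^{n\Z},\,u=q)$, with its standard structure of level $\Gamma$, identifies $D\otimes\C$ with the modular curve for $\Gamma_1(N)\cap\Gamma(3)$. Evaluation on this family, with the differential $du/u$, is the $q$-expansion at $\infty$.

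\begin{prop}\label{obstruction}
Let $k\ge2$.
\smallskip

\noindent (a) We have $M_k(N,\Lambda)=H^0(D,L^k)^G$, and the map
$$
M_k(N,\Lambda)\to H^0(B_\F,\cO)^G,\qquad f\mapsto\bar f:=(z_{r-1}^kf)|_{B_\F},
$$
is surjective.
\smallskip

\noindent (b) For every $f\in M_k(N,\Lambda)$ we have $\theta f\in M_{k+1}(N,\Lambda/p^{r-1})$.
\smallskip

\noindent (c) We have $\theta f\in M_{k+1}(N,\Lambda/p^r)$ if and only if $\bar f$ lifts to $H^0(B,\cO/p^2)$.
\end{prop}

The proof requires three lemmas.

\begin{lem}\label{local}
(a) Near $C_r$, the scheme $\cE$ is regular, $\nabla$ has no poles, and $\eta_j$ is a section of $\omega(C_j)$.
\smallskip

\noindent (b) Near $C_j$, the section $z_j$ is an equation for $C_j$. On $C_j$ we have $\nabla z_j=p^j$ and $z_j\eta_j=-3/2$. Near $C_{j-1}$, the equation $\psi_j:=z_j/z_{j-1}$ of $D_j$ satisfies $\psi_j\equiv p\pmod{z_{j-1}^2}$.
\smallskip

\noindent (c) Each $D_j$ is regular, has geometrically irreducible generic fibre, and has a $\Lambda$-point $\infty$. Exactly one irreducible component $I$ of $D_\F$ is not contained in $C$. It has multiplicity one and meets $\infty$.
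\smallskip

\noindent (d) Let $F$ be a section of $\omega^k$ on a neighbourhood in $\cE$ of the point $\infty$ of $D_\F$. Then $(\nabla F)|_D\equiv\theta(F|_D)\pmod n$ on $q$-expansions.
\end{lem}

\begin{proof}
Over $Y$, parts (a) and (b) follow from the expansions
$$
[p](z)=pz+O(z^3),\qquad\nabla z=1+O(z),\qquad z\eta_0=-\tfrac32+O(z),
$$
together with the fact that the other poles of $\eta_0$ are the points of order $2$. Part (c) over $Y$ is due to Katz and Mazur \cite[Theorems 5.1.1 and 13.5.4]{km}. The component $I$ is the one on which the point generically has order $p^r$, and it is irreducible by Igusa's theorem.

It remains to look over a cusp of $X$. Let $t$ be the parameter there, so that $E$ is the Tate curve with period $t^\lambda$. The width $\lambda$ divides $3N_0$. The completion of $W$ at the zero section is $\Lambda[[t,U-1]]$, where $U$ is the Tate coordinate. Away from $t=0$, the covering $[n]$ is the disjoint union of the coverings
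$$
u^n=t^{\lambda b}U,\qquad0\le b<n .
$$
Fix $b$, and put $\gamma=\gcd(n,b)$ and $v=u^{n/\gamma}t^{-\lambda b/\gamma}$. The two exponents are coprime. So the group of monomials in $u,t$ has a basis $\sigma,v$ such that $t$ is $\sigma^{n/\gamma}$ times a power of $v$. As $v^\gamma=U$, the normalization of the covering is $\Lambda[[\sigma,v-1]]$. By excellence these rings are the completed local rings of $\cE$ at the closed points of $C_r$ over the cusp. They are regular, and $\nabla$ is an integral linear combination of $\sigma\frac{\partial}{\partial\sigma}$ and $v\frac{\partial}{\partial v}$.

The divisor $C_j$ passes through such a point precisely when $n\mid p^j\gamma$. In that case $[p^j]$ is the map to the formal group given by $v^{p^j\gamma/n}$. So $z_j$ is a unit times $v^{p^j\gamma/n}-1$, and (b) follows as before. Moreover $D_j$ is cut out by a $p$-power cyclotomic polynomial in $v$, and is therefore regular.

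By the duplication formula for the zeta function, $\eta_j=2Z(u^{p^j})-Z(u^{2p^j})$, with $t^\lambda$ in place of $q$ in \eqref{zeta}. The denominators that occur are $1-\mu^{\pm1}$ with $\mu=t^{\lambda i}u^{p^j}$ or $t^{\lambda i}u^{2p^j}$ and $i\in\Z$. A term has a pole only if $\mu$ is a power of $v$. Since $p$ is odd, it is then a simple pole along $C_j$. This proves (a).

The point $\infty$ of $D_j$ lies over the cusp $\infty$ of $X$, where $\lambda=3$, and is given by $b\equiv n/p^j\pmod n$, $v=1$, $\sigma=0$. This completes (c). For $j=r$ we have $v=u^nt^{-3}$, and we may use $u^{1/3}$ and $v-1$ as coordinates. In these coordinates
$$
\nabla=u\frac{\partial}{\partial u}+nv\frac{\partial}{\partial v}.
$$
On $D$ we have $v=1$ and $u=q$, so (d) follows.
\end{proof}

\begin{lem}\label{qexp}
We have $M_k(N,\Lambda)=H^0(D,L^k)^G$. For every $i\ge1$, the $q$-expansion map is injective on $H^0(D,L^k/p^i)$.
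\end{lem}

\begin{proof}
Let $T>0$ be a vertical divisor on $D$ that does not involve $I$. We claim that $H^0(T,\cO(T)|_T)=0$. Indeed, $D_\F$ is connected, so $T^2<0$, and some component $T_0$ of $T$ has $T\cdot T_0<0$. The claim follows by induction on $T$ from the exact sequence
$$
0\to\cO(T-T_0)|_{T-T_0}\to\cO(T)|_T\to\cO(T)|_{T_0}\to0 .
$$

The support of $T$ lies in $C$, so $L|_T$ is trivial. Hence $H^0(D,L^k(T))=H^0(D,L^k)$. A form on the generic fibre has integral $q$-expansion exactly when it has no pole along $I$, that is, when it lies in some $H^0(D,L^k(T))$. This proves the first statement.

Now write $D_\F=I+T$. A section of $L^k/p$ with $q$-expansion $0$ vanishes on $I$. It is thus a section of $L^k(-I)|_T\cong\cO(T)|_T$, and so it is $0$. This is the case $i=1$, and the general case follows by induction.
\end{proof}

\begin{lem}\label{vanish}
For $0\le j\le r$, the module $H^1(C_j,\cO)$ is torsion free, and
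$$
H^1(C_j,\omega^i)=H^1(D_j,\omega^i)=0\qquad\text{for $i\ge2$.}
$$
Furthermore, $H^1(D,L^k(-B))=0$ for $k\ge2$.
\end{lem}

\begin{proof}
By Lemma \ref{local} (b) we have $D_j\cap C_{j-1}=(C_{j-1})_\F$, and there is an exact sequence
\begin{equation}\label{devissage}
0\to\cO_{C_{j-1}}\xrightarrow{\ \psi_j\ }\cO_{C_j}\to\cO_{D_j}\to0 .
\end{equation}
A regular proper flat curve over $\Lambda$ with geometrically irreducible generic fibre and a section is cohomologically flat \cite[Th\'eor\`eme 7.2.1]{raynaud}. So $H^0((D_j)_\F,\cO)=\F$, and $H^1(D_j,\cO)$ is torsion free. As $H^0(D_j,\cO)=\Lambda$, the sequence \eqref{devissage} is exact on global sections. The first claim follows by induction.

We prove the vanishing by induction on $j$, starting from $C_0=D_0=X$. Let $j\ge1$ and let $\Omega$ be the dualizing sheaf of $D_j$. Over $Y$, write locally $z_j=\Psi\Psi'$, where $\Psi$ and $\Psi'$ are equations for $D_j$ and $C_{j-1}$. The different of $D_j\to X$ is generated there by $\nabla\Psi$, and $\Psi'\nabla\Psi=p^j$ on $D_j$. So the different has divisor $\operatorname{div}(p^j)-C_{j-1}$. Combining this with Kodaira--Spencer, we get
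$$
\Omega(\mathrm{cusps})\cong\omega^2(-C_{j-1})
$$
over $Y$ and on the generic fibre, and hence on all of the regular scheme $D_j$.

It follows that $H^1(D_j,\omega^i(-C_{j-1}))\otimes\F$ is dual to $H^0((D_j)_\F,\omega^{2-i}(-\mathrm{cusps}))$. The product of an element of the latter space with a global section of $\omega^{i-2}$ is a constant that vanishes at the cusps, so it is $0$. As $\omega^{i-2}$ is globally generated, the element itself is $0$. Thus $H^1(D_j,\omega^i(-C_{j-1}))=0$. The quotient of $\omega^i|_{D_j}$ by this subsheaf is $\omega^i|_{(C_{j-1})_\F}$, whose $H^1$ vanishes by induction. So $H^1(D_j,\omega^i)=0$, and then $H^1(C_j,\omega^i)=0$ by \eqref{devissage}.

Finally, on $D$ the sheaf $L^k(-B)=\omega^k((k-2)C)$ has a filtration whose graded pieces are $\omega^k$ and the $\omega^{k-a}|_{C_\F}$ with $1\le a\le k-2$. All of these have vanishing $H^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{obstruction}]
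On $D$, the trivialization of $L$ near $C$ gives an exact sequence
$$
0\to L^k(-B)\to L^k\to\cO_{B_\F}\to0 .
$$
Part (a) now follows from Lemmas \ref{qexp} and \ref{vanish}. The same sequence in weight $k+1$ gives
\begin{equation}\label{H1}
H^1(D,L^{k+1})\cong H^1(B_\F,\cO).
\end{equation}

Let $f\in M_k(N,\Lambda)$. Extend $f$ to sections $F_\alpha$ of $L^k$ on small open subsets $U_\alpha$ of $\cE$ that cover $D$. Since $\nabla$ raises the order of a pole along $C$ by at most one, $\nabla F_\alpha$ is a section of $L^{k+1}$. As $z_r$ has divisor $D+C$, we can write
$$
F_\alpha-F_\beta=z_r\,c_{\alpha\beta}
$$
with sections $c_{\alpha\beta}$ of $L^{k+1}$. These define a class $c(f)\in H^1(D,L^{k+1})$. We apply $\nabla$ and use that $z_r=0$ and $\nabla z_r=p^r$ on $D$. This gives
$$
(\nabla F_\alpha-\nabla F_\beta)|_D=p^rc_{\alpha\beta}|_D .
$$

So for $i\le r$ the $\nabla F_\alpha$ glue to a section of $L^{k+1}/p^i$ on $D$. The same computation shows that this section is independent of the choices, so it is $G$-invariant. By Lemma \ref{local} (d) its $q$-expansion is $\theta f$. The obstruction to lifting it to $H^0(D,L^{k+1})$ is $p^{r-i}c(f)$, and a lift can be averaged over $G$. In view of Lemma \ref{qexp} we conclude that
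$$
\theta f\in M_{k+1}(N,\Lambda/p^i)\iff p^{r-i}c(f)=0 .
$$
By \eqref{H1} we always have $p\,c(f)=0$. This proves (b).

For (c) we compute the image of $c(f)$ under \eqref{H1}. The $U_\alpha$ cover $B_\F$, hence also $B$, which is proper over $\Lambda$. The functions $z_{r-1}^kF_\alpha$ on $B\cap U_\alpha$ are local lifts of $\bar f$. Since $\psi_r=p$ on $B$, their differences are
$$
z_{r-1}^k(F_\alpha-F_\beta)=p\cdot z_{r-1}^{k+1}c_{\alpha\beta}.
$$
As $B$ is flat over $\Lambda$, the class of $(z_{r-1}^{k+1}c_{\alpha\beta})$ in $H^1(B_\F,\cO)$ is the obstruction to lifting $\bar f$ modulo $p^2$. This class is also the image of $c(f)$, and (c) follows.
\end{proof}

\subsection{Weights of the $\theta$ operator}

\begin{proof}[Proof of Theorem \ref{forms}]
{\it (i)} Let $\nu\ge0$ be minimal with $A^\nu f\in\cI_s$. If $s\le0$ then $\nu=0$. Otherwise $\nu\le d_s$ by Proposition \ref{denom} (b). By \eqref{serre} and Proposition \ref{denom} (a), we have for $a\ge0$
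\begin{equation}\label{criterion}
A^a\theta f\in M_{k+2+a(p-1)}(N,\Z/p^m\Z)\iff a\ge\nu .
\end{equation}
If $p^{m-e-1}\mid a$, then $A^a\theta f\equiv\theta f\pmod{p^m}$. So for $i\ge0$, the series $\theta f$ modulo $p^m$ occurs in weight $k+2+i\varphi(p^{m-e})$ if and only if $ip^{m-e-1}\ge\nu$.

Apply (W) to $p^{-e}\theta f$ modulo $p^{m-e}$. It shows that every weight in which $\theta f$ occurs is congruent to $k+2$ modulo $\varphi(p^{m-e})$. Multiplication by $A^{p^{m-e-1}}$ shows that the set of these weights is stable under adding $\varphi(p^{m-e})$. This proves (i).
\smallskip

\noindent{\it (ii)} We always have $\nu\le2p^{m-1}$, so by (i) we must decide when $\nu\le p^{m-1}$. This holds if $s<m$, that is, if $p\mid k$. If $s=m$, apply Proposition \ref{denom} (b) to $A^{p^{m-1}-d_{m-1}}f$. It shows that $\nu\le p^{m-1}$ if and only if $f$ mod $p$ has order at least $d_m-p^{m-1}=2h_{m-1}$ at every supersingular point.
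\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it (i)} The equivalence \eqref{criterion} holds for all $f\in M_k(N,\Z_p)$. Since $d_1=1$ and $d_s\le2p^{s-1}$, the stated values are upper bounds for $\delta$.

For $N\ge5$ the curve $X_1(N)$ has at least four cusps. By Kodaira--Spencer, $\omega^k$ is then very ample on $X_1(N)_{\F_p}$, and its sections lift to $\Z_p$. So the forms modulo $p$ with $q$-coefficient $0$ form a proper subspace, and so do those that vanish at a given supersingular point. Choose $f$ whose reduction lies in neither. Then $\theta f\not\equiv0\pmod p$, and $f\notin\cI_j$ for all $j\ge1$. If $p^m\nmid k$, Theorem \ref{forms} (ii) shows that $f$ attains the bound. If $p^m\mid k$, then $\delta=1$ is excluded by (W).
\smallskip

\noindent{\it (ii)} The series $E_2-p^rE_2|V^r$ is a form of weight $2$ on $\Gamma_0(p^r)$. So for $f\in M_k(N,\Lambda)$ we can rewrite \eqref{serre} as
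\begin{equation}\label{split}
\theta f=f_1+\tfrac{kp^r}{12}\,f\cdot(E_2|V^r),\qquad f_1\in M_{k+2}(N,\Lambda).
\end{equation}
Hence the shift $2$ works if $p^m\mid kp^r$. The shift $2+p^{m-r}$ always works, by Proposition \ref{levelp} with $\mu=m-r$ and the congruence $\varepsilon^{p^{m-r}}\equiv1\pmod{p^m}$. With $\varepsilon'$ as in the proof of that proposition, $\theta(\varepsilon^{k-1}\varepsilon')\equiv\theta E_2\not\equiv0\pmod p$. So (W) gives $\delta\equiv2\pmod{p^{m-r}}$.

It remains to exclude $\delta=2$ when $p^m\nmid kp^r$. By Proposition \ref{obstruction} (a) we can choose $f$ with $\bar f=1$. If $\delta=2$, then \eqref{split} shows that
$$
f\cdot(E_2|V^r)\equiv g\pmod p
$$
for some $g\in M_{k+2}(N,\Lambda)$. The pull-backs of $A$ and $E_{p+1}$ from $X$ to $I$ have $q$-expansions $1$ and $E_2|V^r$. Hence $fE_{p+1}=gA$ on $I$.

Take a point of the normalization of $I$ over a supersingular point. It maps into $C$, so $0<\ord z_{r-1}<\infty$ there. At this point $z_{r-1}^kf$ and $E_{p+1}$ are invertible and $z_{r-1}^{k+2}g$ is regular. Therefore
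$$
\ord A\le2\ord z_{r-1}.
$$
On the other hand, in characteristic $p$ we have $[p](z)=\sum_{i\ge1}\alpha_iz^{pi}$ with $\alpha_1=A$. At a supersingular point the formal group has height $2$. So $\alpha_p$ is invertible there, while $\alpha_2,\dots,\alpha_{p-1}$ vanish and are thus divisible by $A$, by (H). Since $[p](z_{r-1})=0$ on $I$, we get
$$
\ord A=(p^2-p)\ord z_{r-1},
$$
a contradiction.
\smallskip

\noindent{\it (iii)} This follows from Proposition \ref{obstruction} (b).
\smallskip

\noindent{\it (iv)} By \eqref{split} we have $\delta\le2$. By Proposition \ref{obstruction} (a) and (c), $\delta=1$ if and only if
\begin{equation}\label{lift}
H^0(\mathcal F/p^2)^G\to H^0(\mathcal F/p)^G
\end{equation}
is surjective for $\mathcal F=\cO_B$. We must show that this is equivalent to surjectivity for $\mathcal F=\omega|_C$. Both sheaves are flat over $\Lambda$, so there are exact sequences
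$$
0\to H^0(\mathcal F)/p^i\to H^0(\mathcal F/p^i)\to H^1(\mathcal F)[p^i]\to0 .
$$
Thus \eqref{lift} is surjective exactly when $H^1(\mathcal F)^G[p]=p\cdot H^1(\mathcal F)^G[p^2]$. It therefore suffices to identify the torsion submodules of $H^1(B,\cO)$ and $H^1(C,\omega)$, compatibly with $G$. Consider the exact sequence
$$
0\to\omega|_C\xrightarrow{\ z_{r-1}\ }\cO_B\to\cO_C\to0 .
$$

By \eqref{devissage} and induction, $H^0(C,\cO)$ is generated by the functions that equal $p^{r-1-j}$ on $C_j$ and $0$ on the remaining components, for $0\le j\le r-1$. By Lemma \ref{local}, the $j$-th of these is the restriction of $-\frac23z_{r-1}\eta_j$, which is regular in a neighbourhood of $C$. So $H^0(B,\cO)\to H^0(C,\cO)$ is surjective, and
$$
0\to H^1(C,\omega)\to H^1(B,\cO)\to H^1(C,\cO)\to0
$$
is exact. The last term is torsion free by Lemma \ref{vanish}, so the first two have the same torsion.
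\end{proof}

\end{document}
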